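\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}_\star}
\newcommand{\cS}{\mathcal{S}_\star}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}

\title{The storage capacity of the Ising perceptron:\\
a short proof of the two numerical conditions}
\author{Claude}
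\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a 1989 prediction of Krauth and M\'ezard, an Ising perceptron
with $N$ weights stores $(\alpha_\star+o(1))N$ random patterns, where
$\alpha_\star\approx0.833$. Ding and Sun reduced the lower bound to a
condition on a function of one variable, and Huang reduced the upper bound to
a condition on a function of two. Shmalo established both conditions by an
interval-arithmetic computation on about twenty thousand cells.

We prove both conditions by hand. A single convexity inequality for the
Gaussian tail replaces the constraint integral in each problem by an
elementary expression, whose coefficients are supplied by the fixed-point
equations. Huang's condition then comes down to the sign of a quartic
polynomial. The Ding--Sun condition, with its curvature and endpoint clauses,
comes down to closed-form estimates and a table of four rows. Neither proof
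uses numerical integration.
\end{abstract}

\section{Introduction}

Let $g^1,g^2,\ldots$ be random vectors in $\R^N$ whose entries, the disorder,
are independent and identically distributed. The Ising perceptron with margin
$\kappa=0$ and $M$ patterns has solution set
\[
 \bigl\{x\in\{-1,+1\}^N:\ \langle g^a,x\rangle\ge0,\ \ a=1,\dots,M\bigr\}.
\]
Write $M_N$ for the last $M$ at which this set is nonempty. Using replicas,
Krauth and M\'ezard \cite{KM} arrived at a value $\alpha_\star\approx0.833$
for the limit of the capacity $M_N/N$.

The proof of their prediction came in stages. Ding and Sun \cite{DS} obtained
the lower bound with positive probability, assuming their Condition~1.2 on a
second-moment exponent $\sS(\lambda)$. Huang \cite{Huang} obtained the upper
bound, assuming his Condition~1.3 on a first-moment exponent
$\cS(\lambda_1,\lambda_2)$. Nakajima and Sun \cite{NS}, following Xu
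\cite{Xu}, showed that the threshold is sharp and independent of the disorder.
Finally Shmalo \cite{Shmalo} proved the two conditions with a computer, using
adaptive sweeps of certified single and double integrals, and separate
curvature certificates near the points where the exponents vanish. His is the
closest work to ours, and the only earlier proof of the conditions that we
know. Variational formulas for the free energy at positive temperature have
since appeared (see \cite{OpenAI} and the account in \cite{CM}); we do not use
them.

We give a short proof of both conditions, and hence of the following theorem.

\begin{theorem}\label{thm:main}
Let $\kappa=0$, and let the disorder be standard Gaussian, or more generally
subgaussian with mean zero and variance one (for instance uniform on $\pm1$).
Then $M_N/N\to\alpha_\star$ in probability.
\end{theorem}

\begin{remark}[Scope]
Like \cite{Shmalo}, we start from the published theorems of
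\cite{DS,Huang,NS}, which are stated in \S\ref{sec:statements}. Two of these
inputs have numerical proofs of their own: the proposition of Ding and Sun
that defines and locates $\alpha_\star$, which \cite{Shmalo} certified again,
and the auxiliary conditions checked inside Huang's theorem. We quote both as
published. What we replace is the whole verification of Conditions~1.2
and~1.3. No lemma or certificate of \cite{Shmalo} is used.
\end{remark}

Three observations make the sweeps unnecessary.

First, the constraint terms of the two exponents are values of one functional
$B(s,Y)$. A sharpening of Sampford's inequality for Mills' ratio \cite{Sampford}
bounds it by an expression linear in $Y$ (\S\ref{sec:tail}). The bound is exact
at the replica-symmetric point. The zeros at $\lambda=0$ and at
$(\lambda_1,\lambda_2)=(1,0)$ therefore become explicit quadratic factors,
which can be divided out.

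Second, each exponent contains an infimum over a tilt $s$, and there is a good
choice in closed form. In Huang's problem it cancels one of the two moments of
the profile, which leaves a problem in one variable (\S\ref{sec:huang}). In
the Ding--Sun problem the earlier verification discards the tilt for
$\lambda>0$; keeping it leaves room for rough estimates (\S\ref{sec:ds}).

Third, the integrals that remain are controlled by concavity. In particular,
two of them are reciprocals of concave functions of a parameter, so they are
bounded everywhere once they are bounded at two or three points.

Some ingredients are borrowed. The formula for $\cH'$, and the comparison of
$\sqrt{1-\lambda}$ with $(1-\lambda)\log\frac1{1-\lambda}$ near $\lambda=1$,
are due to Ding and Sun. Bounding an exponent by a fixed tilt on an interval
also goes back to them. The duality between binary entropy and $\log2\cosh$ is
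applied to Huang's functional in \cite{Huang,Shmalo}.

\section{The statements to be proved}\label{sec:statements}

Let $\varphi$ and $\Psi$ be the density and the upper tail of a standard
Gaussian, and put
\[
 L=-\log\Psi,\qquad \cE=L'=\varphi/\Psi,\qquad W(x)=\cE(x)-x,\qquad
 J=L-\tfrac12\cE^2 .
\]
Then $W>0$ and $\cE'=\cE W$. Given $q\in(0,1)$ and $\psi>0$, let
\[
 X\sim N(0,\psi),\qquad m=\tanh X,\qquad S=1-m^2,\qquad
 \xi\sim N\bigl(0,\tfrac q{1-q}\bigr),
\]
\[
 p=\psi(1-q),\qquad c=p(1-q),\qquad h=\E\log2\cosh X-p .
\]
Since $\E[Xm]=\psi\,\E S$, the constant $h$ is the mean entropy of a spin with
magnetization $m$ whenever $\E m^2=q$. The fixed-point equations and the
Gardner free energy are
\begin{equation}\label{eq:fixed}
 \E m^2=q,\qquad \alpha\,\E\,\cE(\xi)^2=p,\qquad\text{and}\qquad
 \mathscr G=h+\tfrac p2-\alpha\,\E L(\xi).
\end{equation}
By \cite[Proposition~1.3]{DS}, the two equations together with $\mathscr G=0$
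have a unique solution $(\alpha_\star,q_\star,\psi_\star)$ in the rectangle
\begin{equation}\label{eq:rectangle}
\begin{gathered}
 0.833078599<\alpha<0.833078600,\qquad 0.56394907949<q<0.56394908030,\\
 2.5763513100\le\psi\le2.5763513224 .
\end{gathered}
\end{equation}
This is the definition of $\alpha_\star$. Until \S\ref{sec:assembly},
$(\alpha,q,\psi)$ denotes this solution.

\emph{The Ding--Sun exponent.} For $A\ge0$ set
\[
 \Delta=\sqrt{1+S(A^2-1)},\qquad D=S\,\frac{\Delta-1}{\Delta+1},\qquad
 \ell(A)=\frac{\E D}{1-q}.
\]
The map $\ell$ increases from $\lambda_{\min}=\ell(0)$ to $\ell(\infty)=1$;
let $A(\lambda)$ be its inverse. Let $\Gamma$ be the entropy of the probability
vector $\frac14\bigl((1+m)^2+D,\,S-D,\,S-D,\,(1-m)^2+D\bigr)$, and set
$\cH(\lambda)=\E\Gamma-2h$ at $A=A(\lambda)$. Since
$\partial\Gamma/\partial D=-\frac12\log A$,
\begin{equation}\label{eq:Hprime}
 \cH(0)=0,\qquad \cH(1)=-h,\qquad
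 \cH'(\lambda)=-\tfrac{1-q}2\log A(\lambda).
\end{equation}
Given $\xi$, let $\nu$ be a standard Gaussian conditioned to exceed $\xi$, and
let $w=\nu-\xi$. Thus $\E[w\mid\xi]=W(\xi)$. For $|\lambda|<1$ write
\[
 \sigma=\sqrt{1-\lambda^2},\qquad t=\frac\lambda\sigma,\qquad
 r=\frac{1-\lambda}\sigma=\sqrt{1+t^2}-t,
\]
and define
\begin{gather*}
 I_s(\lambda)=\alpha\,\E\log\Psi\Bigl(\frac{\xi-\lambda\nu}{\sigma}
   -\frac{s\,\cE(\xi)}{\sqrt p}\Bigr),\qquad
 \mathcal P(\lambda)=I_0(\lambda)-I_0(0)-\frac{p\lambda}{1+\lambda},\\
 \mathcal A(\lambda)=\inf_{s\in\R}\Bigl\{\frac{s^2}2-\sqrt p\,rs
   +I_s(\lambda)-I_0(\lambda)\Bigr\},\qquad
 \sS=\cH+\mathcal P+\mathcal A .
\end{gather*}

\begin{theorem}[Ding--Sun \cite{DS}]\label{thm:ds}
Assume Condition~1.2 of the journal version: $\sS<0$ on
$[\lambda_{\min},1)\setminus\{0\}$, $\sS''(0)<0$, and
$\lim_{\lambda\uparrow1}\sS'(\lambda)>0$. Then, for Gaussian disorder,
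$\liminf_N\PP(M_N/N\ge\alpha')>0$ whenever $\alpha'<\alpha_\star$.
\end{theorem}

\emph{Huang's exponent.} For $\Lambda=\tanh(\lambda_1X+\lambda_2m)$, let
$\ent(\Lambda)$ be the expected binary entropy of $(1+\Lambda)/2$. Put
$a_1=\E[X\Lambda]$, $a_2=\E[m\Lambda]$ and
$\mathbf N=\cE(\xi)/\sqrt{1-q}$, and define
\[
 \cS(\lambda_1,\lambda_2)=\inf_{s\ge0}\Bigl\{\frac{\psi s^2}2+\ent(\Lambda)
 +\alpha\,\E\log\Psi\Bigl(
 \frac{\frac{a_2}q\sqrt{1-q}\,\xi-\frac{a_1}\psi\mathbf N}{\sqrt{1-a_2^2/q}}
 +s\mathbf N\Bigr)\Bigr\}.
\]

\begin{theorem}[Huang {\cite[Theorem~1.2]{Huang}}]\label{thm:huang}
Assume Condition~1.3: $\cS\le0$ on $\R^2$. Then, for Gaussian disorder,
$\PP(M_N/N\ge\alpha')\to0$ whenever $\alpha'>\alpha_\star$.
\end{theorem}

\begin{theorem}[Nakajima--Sun \cite{NS}]\label{thm:ns}
There is a deterministic sequence $\alpha_N$ such that $M_N/N-\alpha_N\to0$ in
probability, for each of the disorder laws in Theorem~\ref{thm:main}.
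\end{theorem}

\section{Consequences of the parameter rectangle}\label{sec:constants}

From \eqref{eq:rectangle} we have $p=1.12342\ldots$ and $c=0.48986\ldots$.
Gaussian integration by parts gives
$\E[\xi\cE(\xi)]=\frac q{1-q}\E[\cE(\xi)W(\xi)]$. Combining this with
$\xi+W(\xi)=\cE(\xi)$, \eqref{eq:fixed} and $\mathscr G=0$, we get
\begin{equation}\label{eq:moments}
 \alpha\,\E[\xi\cE(\xi)]=qp,\qquad \alpha\,\E[\cE(\xi)W(\xi)]=c,\qquad
 \alpha\,\E J(\xi)=h .
\end{equation}

The density of $X$ is $\gamma e^{-\epsilon x^2}$, with $\gamma=0.248546\ldots$
and $\epsilon=0.194072\ldots$. We shall also use the tilted expectation
$\hE[\,\cdot\,]=\E[S\,\cdot\,]/(1-q)$. Under it, $|m|$ has the density
$\frac{2\gamma}{1-q}\exp(-\epsilon\operatorname{artanh}^2y)$ on $[0,1)$, which
is decreasing and less than $1.2$. In particular,
\begin{equation}\label{eq:uniform}
 \hE f(|m|)\le\int_0^1f(y)\dd y\qquad\text{for every increasing }f .
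\end{equation}

\begin{lemma}[Four constants]\label{lem:constants}
We have
\[
 0.338<h<0.346,\qquad \hE S<0.719,\qquad \E[Sm^2]<\tfrac18,\qquad
 \E|m|<0.698 .
\]
\end{lemma}
\begin{proof}
We use the following classical integrals over $\R$.
\[
\begin{array}{cccc}
\toprule
 f(x)&\int f&\int x^2f&\int x^4f\\
\midrule
 \log(1+e^{-2|x|})&\pi^2/12&7\pi^4/1440&31\pi^6/20160\\
 \operatorname{sech}^4x&4/3&(\pi^2-6)/9&7\pi^4/180-\pi^2/3\\
\bottomrule
\end{array}
\]
Write $h=(\E|X|-p)+\E\log(1+e^{-2|X|})$. The first term is
$\sqrt{2\psi/\pi}-p=0.15726\ldots$. Since $1-y\le e^{-y}\le1-y+y^2/2$ for
$y\ge0$, the second lies between $0.1815$ and $0.1886$. The same upper bound
on $e^{-y}$ gives $\E S^2<0.3131$, so $\hE S<0.719$. By Jensen's inequality,
$\E S^2\ge\frac43\gamma e^{-\epsilon(\pi^2-6)/12}>0.3112$, so
$\E[Sm^2]=1-q-\E S^2<\frac18$. Finally \eqref{eq:uniform} gives
$1-\E|m|=(1-q)\hE\frac1{1+|m|}\ge(1-q)\log2>0.302$.
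\end{proof}

We record one standard fact, the concavity of harmonic means. If $Z\ge0$ is a
random weight and $g$ is a random positive concave function, then
\begin{equation}\label{eq:harmonic}
 u\longmapsto 1\big/\E[Z/g(u)]\quad\text{is concave},
\end{equation}
provided the expectation is finite and positive. Indeed, by Cauchy--Schwarz
this function equals $\min\{\E[ZY^2g(u)]:\E[ZY]=1\}$.

\section{An inequality for the Gaussian tail}\label{sec:tail}

Sampford \cite{Sampford} proved that $0<\cE'<1$ and $\cE''>0$ on $\R$. We need
a consequence of a quantitative form of the second inequality.

\begin{lemma}\label{lem:mills}
The function $J\cE^{-9/8}$ is nonincreasing on $\R$.
\end{lemma}
\begin{proof}
Put $v=1-\cE'=-W'$. Then $J'=\cE v$ and $\cE''=\cE(W^2-v)$, so
$F=1/v-1/W^2$ is positive. With $\rho=v/W^2=1-vF$ we have $\cE''=(1-v)vWF$, and
\[
 F'=\frac{\cE''}{v^2}-\frac{2v}{W^3}
   =\frac Wv\bigl(F-1+\rho-2\rho^2\bigr)\le\frac Wv\Bigl(F-\frac78\Bigr).
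\]
Suppose that $F(x_0)<\frac78$. Then $F$ decreases on $[x_0,\infty)$. On this
half-line $W/v>1/W\ge1/W(x_0)$, so $F'$ stays below a negative constant,
contradicting $F>0$. Hence $F\ge\frac78$ everywhere, and
\[
 \Bigl(\frac{\cE v}W\Bigr)'=\cE v\bigl(1-(1-v)F+\rho\bigr)=(2-F)J'
 \le\frac98J'.
\]
Both $\cE v/W$ and $J$ vanish at $-\infty$. Integrating gives
$J'=\cE v\le\frac98WJ$, which is the claim because $W=(\log\cE)'$.
\end{proof}

For $s\in\R$ and a square-integrable random variable $Y$, define
\[
 B(s,Y)=h+\frac p2s^2-\alpha\,\E L\bigl(s\cE(\xi)-Y\bigr).
\]
For $y\ge0$ let $\omega(y)=1-9y+8y^{9/8}$. This function is convex, with
$\omega(1)=\omega'(1)=0$.

\begin{lemma}[Constraint bound]\label{lem:main}
Let $\chi>0$ be a bounded random variable independent of $\xi$, and let
$s=\E\chi$. Then
\begin{equation}\label{eq:general}
 B(s,Y)\le\alpha\,\E[\chi\,\cE(\xi)Y]-cs+\frac p2\Var\chi+h\,\E\omega(\chi).
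\end{equation}
In particular, for every $s\ge0.55$,
\begin{equation}\label{eq:constant}
 B(s,Y)\le s\alpha\,\E[\cE(\xi)Y]-\frac c2(1+s^2)+0.475\,(1-s)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $G=W+J/\cE$. Then $G'=-JW/\cE$, so the derivative of $G$ with respect to
the variable $\cE^{1/8}$ is $-8J\cE^{-9/8}$. By Lemma~\ref{lem:mills}, $G$ is
convex in that variable. Define $y$ by $\cE(y)=\chi\cE(\xi)$. The tangent to
$L$ at $y$ and the tangent to $G$ at $\xi$ give, for every $V$,
\begin{align*}
 L(V)&\ge L(y)+\cE(y)(V-y)=\cE(y)V-\tfrac12\cE(y)^2+\cE(y)G(y),\\
 G(y)&\ge G(\xi)-8(\chi^{1/8}-1)J(\xi)/\cE(\xi).
\end{align*}
Therefore
\[
 L(V)\ge\chi\cE(\xi)\bigl(V+W(\xi)\bigr)-\tfrac12\chi^2\cE(\xi)^2
   +\bigl(1-\omega(\chi)\bigr)J(\xi).
\]
Take $V=s\cE(\xi)-Y$ and average, using independence, \eqref{eq:fixed} and
\eqref{eq:moments}. This proves \eqref{eq:general}.

For \eqref{eq:constant} take $\chi=s$. Since $\omega''$ is decreasing, so is
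$\omega(s)/(1-s)^2$, and its value at $s=0.55$ is less than $0.66$. It remains
to write $-cs=\frac c2(1-s)^2-\frac c2(1+s^2)$ and to note that
$\frac c2+0.66h<0.475$.
\end{proof}

\section{The Ding--Sun condition}\label{sec:ds}

Put $K=\mathcal P+\mathcal A$, so that $\sS=\cH+K$. We have
$I_0(0)=-h-p/2$ and $(\xi-\lambda\nu)/\sigma=r\xi-tw$. Replacing $s$ by
$\sqrt p\,(r-s)$ in the definition of $\mathcal A$ gives
\begin{equation}\label{eq:K}
 K(\lambda)=\inf_{s\in\R}B\bigl(s,\ rW(\xi)+tw\bigr).
\end{equation}
We bound $\cH$ and $K$ by elementary functions. With $\eta(x)=x\log x$, define
\[
 U(\lambda)=0.109\Bigl[\tfrac4{13}\,\eta\bigl(1+\tfrac{13}4\lambda\bigr)
 +\tfrac{13}4\,\eta\bigl(1+\tfrac4{13}\lambda\bigr)+2\eta(1-\lambda)\Bigr].
\]
Then $U(0)=0$ and $U'(\lambda)=0.109\log\bigl(1+k\lambda/(1-\lambda)^2\bigr)$,
where $k=289/52$.

\begin{lemma}[Pair entropy]\label{lem:pair}
We have $\lambda_{\min}\ge-0.6$, and $\cH(\lambda)\le-0.3\lambda^2$ on
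$[\lambda_{\min},0]$. For $0<\lambda<1$,
\[
 \cH(\lambda)\le-U(\lambda)\qquad\text{and}\qquad
 A(\lambda)\le\frac{3.03}{1-\lambda}.
\]
\end{lemma}
\begin{proof}
By definition $\lambda=\hE\frac{\Delta-1}{\Delta+1}$, where
$\Delta^2=m^2+SA^2$. At $A=0$ this gives
$|\lambda_{\min}|\le\hE(1-|m|)\le1.2\int_0^1(1-y)\dd y=0.6$.

If $A\le1$, then $\Delta\ge A$, so
\[
 |\lambda|=\hE\frac{S(1-A^2)}{(1+\Delta)^2}\le\frac{1-A}{1+A}\,\hE S
 \le\frac{0.719}2\,|\log A| .
\]
By \eqref{eq:Hprime}, $\cH'(\lambda)\ge0.6|\lambda|$ for $\lambda<0$, and we
integrate.

If $A\ge1$, then $\frac{\Delta-1}{\Delta+1}$ is a concave increasing function
of $S$. Jensen's inequality gives
$1+(A^2-1)\hE S\ge\bigl(\frac{1+\lambda}{1-\lambda}\bigr)^2$. As $4/0.719>k$,
it follows that $A^2\ge1+k\lambda/(1-\lambda)^2$. As $(1-q)/4>0.109$, we get
$\cH'\le-U'$. Finally $\Delta\ge A\sqrt S$, so
\[
 1-\lambda=\hE\frac2{1+\Delta}\le\frac{2\,\E\sqrt S}{(1-q)A}
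 \le\frac2{A\sqrt{1-q}}\le\frac{3.03}A. \qedhere
\]
\end{proof}

Near $\lambda=0$ a constant $\chi$ will suffice in Lemma~\ref{lem:main}. For
larger $\lambda$ we let $\chi$ favor the constraints with small slack $w$.

\begin{lemma}[Pair constraint]\label{lem:K}
For $0\le\lambda<1$, $s>0$ and $\beta\ge1$,
\begin{equation}\label{eq:Kbound}
 K(\lambda)\le h\Bigl[1-9s+\frac{64(s\beta)^{9/8}}{9\beta-1}\Bigr]
 +\frac p2\,\frac{s^2(\beta-1)^2}{2\beta-1}
 -cs(1-r)+\frac{\alpha st}{\beta+0.7},
\end{equation}
and the expression in square brackets is nonnegative.
\end{lemma}
\begin{proof}
The variable $\tau=L(\nu)-L(\xi)$ is standard exponential and independent of
$\xi$. Apply \eqref{eq:general} to \eqref{eq:K} with
$\chi=s\beta e^{-(\beta-1)\tau}$. Its moments are
$\E\chi^j=(s\beta)^j/(j(\beta-1)+1)$. In particular $\E\chi=s$, and the square
bracket is $\E\omega(\chi)\ge0$. Together with \eqref{eq:moments}, this
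accounts for the first three terms. It remains to show that
$\E[\chi\cE(\xi)w]\le s/(\beta+0.7)$.

Let $g(y)=\cE\bigl(L^{-1}(L(\xi)+y)\bigr)$, so that $w=\int_0^\tau\dd y/g(y)$.
The function $g$ is concave, because $g'(y)=W\bigl(L^{-1}(L(\xi)+y)\bigr)$ is
decreasing. Since $\E[\chi;\tau>y]=se^{-\beta y}$, Fubini's theorem gives
\[
 \E[\chi\cE(\xi)w]=s\,\E\int_0^\infty\frac{\cE(\xi)e^{-\beta y}}{g(y)}\dd y
 =\frac s{\beta\,n(1/\beta)},\qquad
 n(u)=1\Big/\E\Bigl[\frac{\cE(\xi)}{g(u\tau)}\Bigr].
\]
By \eqref{eq:harmonic}, $n$ is concave. Clearly $n(0)=1$, and the case
$\beta=1$ of the display shows that $n(1)=1/\E[\cE(\xi)w]=\alpha/c>1.7$. Hence
$\beta\,n(1/\beta)\ge\beta+0.7$.
\end{proof}

\begin{proposition}\label{prop:ds}
Condition~1.2 of Ding and Sun holds.
\end{proposition}
\begin{proof}
\emph{The range $\lambda_{\min}\le\lambda\le0.3$.} Here $\sigma\ge0.8$. For
$Y=rW(\xi)+tw$ we have $\alpha\,\E[\cE(\xi)Y]=c(r+t)=c/\sigma$. So
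\eqref{eq:constant} with $s=\sigma$ gives
\[
 K(\lambda)\le\Bigl(\frac c2+0.475\,\frac{1-\sigma}{1+\sigma}\Bigr)\lambda^2 .
\]
The coefficient is less than $0.298$ for $|\lambda|\le0.6$, and less than
$0.257$ for $|\lambda|\le0.3$. On $[0,0.3]$, Cauchy--Schwarz applied to the
first two fractions below gives
\[
 U''(\lambda)=0.109\Bigl[\frac1{\lambda+4/13}+\frac2{1-\lambda}
 +\frac1{\lambda+13/4}\Bigr]
 \ge0.109\Bigl[\frac{13}{17}(1+\sqrt2)^2+0.28\Bigr]>0.516,
\]
so $U(\lambda)\ge0.258\lambda^2$. With Lemma~\ref{lem:pair} we conclude that
\begin{equation}\label{eq:central}
 \sS(\lambda)\le-0.001\,\lambda^2\qquad(\lambda_{\min}\le\lambda\le0.3).
\end{equation}

\emph{The range $0.3\le\lambda\le0.92$.} Let $\overline K$ be the right side of
\eqref{eq:Kbound} with $h,\frac p2,c,\alpha$ replaced by $0.346$, $0.562$,
$0.4898$, $0.8331$. Then $\sS\le\overline K-U$. We use four choices of
$(\beta,s)$. In the table, $\overline K$ is rounded up and $U$ is rounded down.
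\[
\begin{array}{ccccccc}
\toprule
 {[\lambda_-,\lambda_+]}&\beta&s&\overline K(\lambda_-)&U(\lambda_-)
   &\overline K(\lambda_+)&U(\lambda_+)\\
\midrule
 {[0.30,\,0.60]}&1.1&0.85&0.0223&0.0248&0.0963&0.0982\\
 {[0.60,\,0.77]}&1.4&0.60&0.0962&0.0982&0.1639&0.1667\\
 {[0.77,\,0.86]}&1.8&0.40&0.1649&0.1667&0.2118&0.2149\\
 {[0.86,\,0.92]}&2.5&0.28&0.2118&0.2149&0.2504&0.2544\\
\bottomrule
\end{array}
\]
Thus $\overline K-U$ is negative at both ends of each interval, and it is
enough to show that it is convex there as a function of $t$. Since
$\mathrm d\lambda/\mathrm dt=\mathrm d^2r/\mathrm dt^2=\sigma^3$,
\[
 \frac{\mathrm d^2}{\mathrm dt^2}(\overline K-U)
 =\sigma^3\bigl(0.4898\,s-\sigma R\bigr),\qquad
 R=\sigma^2U''-3\lambda U'
  =\frac{0.109\,k}{1+\frac{(k-4)\lambda}{(1+\lambda)^2}}-3\lambda U' .
\]
The last expression decreases in $\lambda$ on $(0,1)$. We have
$R(0.3)<0.33<0.4898\cdot0.85$ and $R(0.6)<0$, which gives convexity on all four
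intervals.

\emph{The range $0.92\le\lambda<1$.} Here $t>2.34$. In \eqref{eq:Kbound} take
$\beta=3t/2$ and $s=1/(2t)$. Then $u=1/\beta$ lies in $[0,\frac13]$, and
$r\le1/(2t)=3u/4$. We obtain
\[
 2t\,(h-K)\ge h\Bigl[9-\frac{64(3/4)^{1/8}}{9-u}\Bigr]
 -\frac{3p}8\,\frac{(1-u)^2}{2-u}+c\Bigl(1-\frac{3u}4\Bigr)
 -\frac{2\alpha}{3(1+0.7u)} .
\]
Each term on the right is concave in $u$. Using $h>0.338$, the sum exceeds
$0.44$ at $u=0$ and $0.43$ at $u=\frac13$. Hence $h-K>0.215/t$. On the other
hand $1-\lambda\le1/(2t^2)$, so \eqref{eq:Hprime} and Lemma~\ref{lem:pair} give
\[
 \cH(\lambda)+h\le\frac{1-q}2\int_0^{1/(2t^2)}\log\frac{3.03}y\dd y
 \le\frac{0.11\log(16.5\,t^2)}{t^2}<\frac{0.212}t .
\]
For the last step, note that $t^{-1}\log(16.5\,t^2)$ decreases for $t\ge1$, and
evaluate it at $t=2.34$. Thus $\sS=(\cH+h)-(h-K)<0$.

\emph{Curvature at $0$.} Write $V=s\cE(\xi)-rW(\xi)-tw$. The function minimized
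in \eqref{eq:K} is smooth in $(\lambda,s)$, and
\[
 \partial_sB=ps-\alpha\,\E[\cE(\xi)\cE(V)],\qquad
 \partial_s^2B=\alpha\,\E\bigl[\cE(\xi)^2(1-\cE'(V))\bigr]>0 .
\]
At $(\lambda,s)=(0,1)$ we have $V=\xi$ and $B=\partial_sB=0$. So $\sS(0)=0$, and
$\sS$ is smooth near $0$ by the implicit function theorem. Now
\eqref{eq:central} gives $\sS''(0)\le-0.002$.

\emph{Slope at $1$.} Let $t\to\infty$. The derivative $\partial_sB$ is negative
at $s=0$, and at $s=1$ it tends to $p$ by dominated convergence. For large $t$
the minimizer therefore lies in $(0,1)$, and at the minimizer
\[
 -W(\xi)-tw\le V\le\cE(\xi)-tw,\qquad
 \frac{\mathrm dK}{\mathrm dt}
 =\alpha\,\E[w\,\cE(V)]-(1-\lambda)\,\alpha\,\E[W(\xi)\cE(V)] .
\]
Given $\xi$, the density of $w$ is $\cE(\xi)e^{-\xi w-w^2/2}$. The event
$\{|\xi|\le1,\ w\le1/t\}$ thus contributes at least a positive constant times
$t^{-2}$ to the first term. The second term is $o(t^{-2})$, because
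$1-\lambda\le1/(2t^2)$ and the expectation tends to zero. Since
$\mathrm dt/\mathrm d\lambda=\sigma^{-3}\ge t^3$, the derivative $K'(\lambda)$
grows at least linearly in $t$. By Lemma~\ref{lem:pair},
$|\cH'(\lambda)|=O(\log t)$. Hence $\sS'(\lambda)\to+\infty$.
\end{proof}

\section{Huang's condition in one variable}\label{sec:huang}

Fix $(\lambda_1,\lambda_2)$, and with it $\Lambda$, $a_1$ and $a_2$. Let
$\kl(\Lambda,m)$ be the relative entropy of a spin of mean $\Lambda$ with
respect to a spin of mean $m$. Its expectation is
\begin{equation}\label{eq:KL}
 \KL=\E\kl(\Lambda,m)=\E\log2\cosh X-a_1-\ent(\Lambda)=h+p-a_1-\ent(\Lambda).
\end{equation}
Set
\[
 \delta=a_2-q,\qquad d=\sqrt{\frac{1-a_2^2/q}{1-q}} .
\]
By Lemma~\ref{lem:constants}, $|a_2|\le\E|m|<0.698$. Hence $\delta<0.135$ and
$d>0.55$.

\begin{lemma}[Elimination of $a_1$]\label{lem:reduce}
We have $\cS(\lambda_1,\lambda_2)\le\delta^2+0.475(1-d)^2-\KL$.
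\end{lemma}
\begin{proof}
Choose $s=d\sqrt{1-q}$ in the definition of $\cS$. This gives
\[
 \cS\le\ent(\Lambda)-h+B(d,Y),\qquad
 Y=\frac1d\Bigl(\frac{a_1}p\,\cE(\xi)-\frac{a_2}q\,\xi\Bigr).
\]
By \eqref{eq:fixed} and \eqref{eq:moments},
$d\alpha\,\E[\cE(\xi)Y]=a_1-pa_2$. When we combine \eqref{eq:constant} with
\eqref{eq:KL}, the moment $a_1$ cancels:
\[
 \cS\le p(1-a_2)-\frac c2(1+d^2)+0.475(1-d)^2-\KL .
\]
The first two terms add up to $p\delta^2/(2q)$, and $p<2q$.
\end{proof}

\begin{lemma}[Entropy cost]\label{lem:cost}
We have
\[
 2\KL\ge2.39\,\delta^2\qquad\text{and}\qquad
 2\KL\ge\frac{7.54\,\delta^2}{1-2.9\,\delta}.
\]
\end{lemma}
\begin{proof}
The first bound follows a familiar proof of Pinsker's inequality. Let $T$ have
density $2(1-y)$ on $[0,1]$, and put $\zeta=\Lambda-m$. Then
$\E_T(m+T\zeta)^2=m^2+\frac23m\zeta+\frac16\zeta^2\ge m^2/3$. Taylor's formula
and Jensen's inequality give
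\[
 2\kl(\Lambda,m)=\E_T\frac{\zeta^2}{1-(m+T\zeta)^2}\ge\frac{\zeta^2}{1-m^2/3}.
\]
By Cauchy--Schwarz, $\delta^2=\E[m\zeta]^2\le2\KL\cdot\E[m^2(1-m^2/3)]$. The
last expectation equals $\frac23q+\frac13\E[Sm^2]$, which is less than $1/2.39$.

For the second bound let $\mu(b)=\E[m\tanh(X+bm)]-q$. Entropy duality says that
$\ent(\Lambda)+a_1+ba_2\le\E\log2\cosh(X+bm)$, that is,
\begin{equation}\label{eq:dual}
 \KL\ge b\delta-\int_0^b\mu(y)\dd y\qquad(b\in\R).
\end{equation}
Put $\theta=b+b\coth b-1$. It increases with $b$, and lies in $(-1,4)$ for
$b\le2.47$. The function
$y\mapsto b\sqrt y\coth(b\sqrt y)=1+\sum_{j\ge1}2b^2y/(b^2y+j^2\pi^2)$ is
concave, so it lies above its chord on $[0,1]$. With the addition formula for
$\tanh$, this gives for $b\ne0$
\[
 0<\frac{\mu(b)}b=\E\frac{Sm^2}{bm\coth(bm)+bm^2}
 \le\E\frac{Sm^2}{1+\theta m^2}=:\frac1{f(\theta)} .
\]
By \eqref{eq:harmonic}, $f$ is concave on $[-1,\infty)$. Lemma
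\ref{lem:constants} and \eqref{eq:uniform} give
\[
 f(-1)=\frac1q>1.75,\qquad f(0)>8,\qquad
 f(4)\ge\frac8{(1-q)(2-\arctan2)}>20.5 .
\]
Hence $f(\theta)\ge8+\min(6.25\,\theta,\ 3.125\,\theta)$ on $[-1,4]$.

Next, $(\sinh b)/b\le e^{b^2/6}$ implies
$(b\coth b)^2=b^2+(b/\sinh b)^2\ge1+\frac23b^2$. By Cauchy--Schwarz,
$b\coth b\ge x+yb$ whenever $x^2+\frac32y^2\le1$. The pairs
$(x,y)=(0.927,-0.304)$ and $(0.87,\,0.392)$ show, respectively, that
$8+6.25\,\theta$ and $8+3.125\,\theta$ are at least $7.54+4.35\,b$. Therefore
\[
 \frac{\mu(b)}b\le\frac1{7.54+4.35\,b}\qquad
 \Bigl(-\frac{7.54}{4.35}<b\le2.47\Bigr).
\]
Since $\delta<0.135$, the point $b=7.54\,\delta/(1-4.35\,\delta)$ lies in this
range. Using it in \eqref{eq:dual}, we get
\[
 \KL\ge b\delta-\int_0^b\frac{y\dd y}{7.54+4.35\,y}
 =\int_0^\delta\frac{7.54\,y\dd y}{1-4.35\,y}
 =\frac{7.54\,\delta^2}2\int_0^1\frac{2y\dd y}{1-4.35\,\delta y}.
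\]
The first equality holds because the two integrands are inverse functions. By
Jensen's inequality the last integral is at least $1/(1-2.9\,\delta)$.
\end{proof}

\begin{proposition}\label{prop:huang}
Condition~1.3 of Huang holds.
\end{proposition}
\begin{proof}
If $\delta=0$, then $d=1$ and Lemma~\ref{lem:reduce} suffices. Otherwise put
$z=(1-d)/\delta$. By Lemma~\ref{lem:reduce} we must show that
\begin{equation}\label{eq:goal}
 2+0.95z^2\le2\KL/\delta^2 .
\end{equation}
As a function of $a_2$, the quantity $1-d$ is convex and vanishes at $q$. So
$z$ increases with $a_2$, and evaluation at $a_2=\pm0.698$ gives $-0.35<z<3.3$.
If $z\le0.64$, then $2+0.95z^2<2.39$, and the first bound of
Lemma~\ref{lem:cost} proves \eqref{eq:goal}.

Let $0.64\le z\le3.3$. Substituting $d=1-z\delta$ in
$1-d^2=\delta(2q+\delta)/(q(1-q))$ gives
\[
 \delta=\frac{2z-2/(1-q)}{z^2+1/(q(1-q))},\qquad\text{and so}\qquad
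 0<1-2.9\,\delta\le\frac{z^2-5.8z+17.37}{z^2+4.066}.
\]
By the second bound of Lemma~\ref{lem:cost}, it is enough to show that
\begin{align*}
 Q(z)&=(2+0.95z^2)(z^2-5.8z+17.37)-7.54\,(z^2+4.066)\\
     &=0.95z^4-5.51z^3+10.9615z^2-11.6z+4.08236
\end{align*}
is nonpositive. Coefficient by coefficient, $Q$ is at most
\begin{multline*}
 0.95z^4-5.51z^3+10.96338z^2-11.592204z+4.21344\\
 =0.95\,(z-0.64)(z-3.3)(z^2-1.86z+2.1).
\end{multline*}
The quadratic factor has no real root, so the product is nonpositive on
$[0.64,3.3]$.
\end{proof}

\section{Assembly}\label{sec:assembly}

We now prove Theorem~\ref{thm:main}. Let $\alpha_N$ be the sequence in
Theorem~\ref{thm:ns}, and first take Gaussian disorder.

\emph{Upper bound.} Proposition~\ref{prop:huang} and Theorem~\ref{thm:huang}
give $\PP(M_N/N\ge\alpha')\to0$ for all $\alpha'>\alpha_\star$. Hence
$\limsup_N\alpha_N\le\alpha_\star$.

\emph{Lower bound.} Proposition~\ref{prop:ds} and Theorem~\ref{thm:ds} give
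$\liminf_N\PP(M_N/N\ge\alpha')>0$ for all $\alpha'<\alpha_\star$. Hence
$\liminf_N\alpha_N\ge\alpha_\star$.

\emph{Disorder.} We have shown that $\alpha_N\to\alpha_\star$. By
Theorem~\ref{thm:ns}, $M_N/N\to\alpha_\star$ in probability for every
subgaussian disorder of mean zero and variance one. \qed

\medskip
\emph{Inventory.} Beyond the results quoted in \S\ref{sec:statements}, the
argument uses Sampford's inequalities and the six closed-form integrals in
Lemma~\ref{lem:constants}. Every decimal comparison in
\S\S\ref{sec:constants}--\ref{sec:huang} is an evaluation of an elementary
function at a stated point, and can be repeated on a pocket calculator.

\end{document}
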